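\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\paragraph}[1]{\smallskip\noindent{\em #1}}
\newcommand{\sz}[1]{\lVert #1\rVert}

\begin{document}
\title{Long Cycles in 3-Connected Graphs\\ of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackson and Wormald conjectured in 1993 that every 3-connected graph with $n$
vertices and maximum degree at most $d\geq 4$ has a cycle of length
$\Omega(n^{\log_{d-1}2})$, which would be best possible. The best previous bound
has $\max\{64,4d+1\}$ in place of $d-1$. In this paper, we prove the conjecture
for all sufficiently large $d$. We peel the graph from one end of an edge, which resembles
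the construction of a 3-canonical order, and pair each part that we keep with a
second part that pays for the discarded vertices.
\end{abstract}

\section{Introduction}

The \emph{circumference} of a graph is the length of its longest cycle. The graph
$K_{3,n-3}$ shows that 3-connectivity alone does not force a large circumference.
It does so under further assumptions: a 3-connected graph with $n$ vertices has
circumference $\Omega(n^{\log_32})$ if it is planar \cite{CY}, and
$\Omega(n^{0.8})$ if it is cubic \cite{LYZ}.

For maximum degree $d\geq4$, Jackson and Wormald \cite{JW} gave the following
examples. Start with $K_{3,d}$, and repeatedly replace every vertex of degree 3
by a copy of $K_{3,d-1}$, attaching its three edges to the three vertices of the
first class. A cycle that passes through a copy visits at most two of its $d-1$
vertices of degree 3, and the circumference is $O(n^{\log_{d-1}2})$. They
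conjectured that these examples have the smallest possible exponent.

Lower bounds of the form $\Omega(n^{\log_b2})$ have been proved with $b=6d^2$
\cite{JW}, then with $b=2(d-1)^2+1$ \cite{CXY}, and finally with
$b=\max\{64,4d+1\}$ \cite{CGYZ}. To our knowledge, the conjectured value $b=d-1$
has not been reached for any $d\geq 4$.

\paragraph{Our results: } We prove the conjecture for all but finitely many $d$,
with a constant factor that does not depend on $d$.

\begin{theorem}\label{thm:main}
Let $d>2^{10000}$, and let $G$ be a 3-connected graph with $n$ vertices and
maximum degree at most $d$. Then every edge of $G$ lies on a cycle of length at
least $\frac{1}{1100}\,n^{\log_{d-1}2}$.
\end{theorem}

The threshold has not been optimized. Our proof does need $d$ to be large, and it
leaves the conjecture open for the remaining values of $d$.

Our proof has parallels with two ideas that Biedl and Schmidt \cite{BS} used for orthogonal drawings.
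The first is the invariant behind the 3-canonical order of a not necessarily
planar graph \cite{Mon,CM,Sch}. If the graph is peeled from one end of a fixed
edge, then the rest stays 2-connected, and whatever a 2-cut cuts off is adjacent
to the peeled part. The same property holds in our proof, where we choose
what to peel according to size. The second idea, which goes back to Papakostas
and Tollis \cite{PT}, is to pair parts of the graph so that one makes up for the
waste of the other. We pair a large 3-connected piece with the largest part that
hangs off it. For large $d$, even a weak bound for the second part pays for
everything that we discard. If there is no large piece, then the graph resembles
the examples above, and we pair two of its branches.

Decomposing a graph into 3-connected components after deleting a vertex, and
treating cycles through one and through two given edges in a joint induction, are
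techniques that we take from \cite{CXY,CGYZ}.

\section{Preliminaries}

Graphs have no loops. A 3-connected graph is simple and has at least four
vertices. Other graphs may have parallel edges, and two vertices joined by at
least two edges count as 2-connected. A \emph{$d$-graph} is a graph with maximum
degree at most $d$. The \emph{length} of a path is its number of edges, and the
\emph{size} of a 2-connected graph $H$ is $\sz H=|V(H)|-2$.

For a vertex set $S$, let $N(S)$ be the set of its neighbors outside $S$. The
function $|N(S)|$ is submodular. In a $k$-connected graph, a non-empty set that
misses at least $k$ vertices has at least $k$ neighbors. A vertex set is
\emph{inseparable} if no two of its vertices can be separated by deleting at most
two other vertices. The branch vertices of a subdivision of a 3-connected graph
are an example.

\subsection{Marked graphs}

A \emph{side} of a 2-connected graph $H$ is a non-empty vertex set $S$ with
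exactly two neighbors, its \emph{poles}. Every component of $S$ is adjacent to
both poles. The side is \emph{proper} if each pole has an edge with no end in
$S$. We may \emph{replace} a proper side $S$ by an edge between its poles. This
keeps the graph 2-connected, lowers the number of edges, and raises no degree.

A vertex set $M$ \emph{guards} $H$ if every side contains a vertex of $M$. In
that case $M$ also guards any graph obtained from $H$ by adding an edge.

\begin{definition}
A \emph{marked graph} is a simple 2-connected $d$-graph $H$ together with a set
$M$ of at most $2d$ vertices, the \emph{marks}, such that $M$ guards $H$ and every
mark has degree at most $d-1$.
\end{definition}

Since the complement of any two vertices is a side, there are at least two marks.

In a 3-canonical order $V_1,\dots,V_k$ of $G$ (see \cite{BS}), the graph induced
by $V_1\cup\dots\cup V_i$ for $1<i<k$ is 2-connected and is guarded by its
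vertices with a later neighbor. We need the case $i=k-1$, which is immediate from
3-connectivity: if $G$ is a 3-connected $d$-graph and $x$ is any vertex, then
$G-x$ is a marked graph whose marks are the neighbors of $x$.

\subsection{The Tutte decomposition}

Every 2-connected graph $H$ with at least three edges has a \emph{Tutte
decomposition} \cite{Tut,CE}. This is a tree $T$ whose nodes, the \emph{pieces},
are 3-connected graphs, cycles of length at least 3, or \emph{bonds} (two
vertices joined by at least three edges). No two bonds are adjacent. Two adjacent
pieces share a \emph{virtual edge}, and $H$ arises by gluing the pieces along
their virtual edges and deleting these edges.

\begin{observation}\label{obs:tutte}
The following holds for the Tutte decomposition of $H$:
\begin{enumerate}
\item The sizes of the pieces add up to $\sz H$. The graph $H$ contains a
subdivision of each piece, so no piece has more edges or a larger maximum degree
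than $H$.
\item An edge of $T$ with virtual edge $ab$ splits $V(H)-\{a,b\}$ into two sets.
Each is a proper side with poles $a,b$, unless its part of $T$ has no piece of
positive size, in which case it is empty. If $H$ is simple, neither is empty.
\item An inseparable set of at least four vertices lies in a 3-connected piece.
\item If $H$ is a marked graph, possibly with one edge added, then every piece
that is a cycle has at most $7d$ vertices.
\end{enumerate}
\end{observation}

The first three statements are standard. The non-empty sets that lie across the
virtual edges of a piece $X$ are the \emph{sides at $X$}; they partition
$V(H)-V(X)$. In the fourth statement there are at most $2d$ sides at the cycle,
and so it has at most $2d+1$ virtual edges. Each vertex of the cycle that is not
on a virtual edge forms a side by itself and is a mark.

\subsection{The target function}

From now on fix $d>2^{10000}$. Set $r=\log_{d-1}2\leq10^{-4}$ and
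\[ f(s)=\bigl(s/d^{10}\bigr)^r \qquad (s\geq0). \]

\begin{observation}\label{obs:f}
The function $f$ has the following properties:
\begin{enumerate}
\item It is increasing, concave and subadditive. Moreover $f(s)\leq1$ for
$s\leq d^{10}$, and $f(s)\leq s$ for integers $s$.
\item $f((d-1)s)=2f(s)$, \ $f(10^6s)\leq1.002f(s)$, \ and
$f(10^6ds)\leq2.003f(s)$.
\item If $c\geq1$ and $0\leq t\leq cs$, then $f(s+t)\leq f(s)+cr\,f(t)$.
\end{enumerate}
\end{observation}

For the last statement, concavity gives
$f(s+t)-f(s)\leq rtf(s)/s=r(t/s)^{1-r}f(t)$ for $s>0$. We use the first two
statements without further mention.

\section{Creating long cycles}

We prove the following two bounds together.

\begin{theorem}\label{thm:ind}
Let $G$ be a 3-connected $d$-graph.
\begin{enumerate}
\item[(a)] Every edge lies on a cycle with at least $f(\sz G)$ further edges.
\item[(b)] Any two edges lie on a cycle with at least $\frac1{12}f(\sz G)$ further
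edges.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from (a), since
$f(n-2)\geq (n/2)^r/2.003^{10}\geq n^r/1100$.

The proof is by induction on the number of edges. For the rest of the paper, let
$G$ have $m$ edges, and assume that (a) and (b) hold for all 3-connected
$d$-graphs with fewer than $m$ edges.

\subsection{Cycles and paths in 2-connected graphs}

We first transfer the induction hypothesis to 2-connected graphs.

\begin{lemma}\label{lem:cyc}
Let $H$ be a 2-connected $d$-graph with fewer than $m$ edges, and let $e$ be an
edge of $H$.
\begin{enumerate}
\item If $W$ is inseparable and $|W|\geq4$, then $e$ lies on a cycle with at least
$f(|W|-2)$ further edges.
\item Let $k\geq1$ vertices guard $H$, and let $u=\sz H/(24k)$. Then $e$ lies on a
cycle with at least $f(u)$ further edges. If all pieces have size less than $u$,
then there is such a cycle with at least $2f(u)$ further edges.
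\item If $e'\neq e$ is an edge and every side contains an end of $e$ or of $e'$,
then $e$ and $e'$ lie on a cycle with at least $\frac1{12}f(\sz H)$ further edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\sz H>0$. In any piece $X$, one given edge lies on a cycle with at
least $f(\sz X)$ further edges, and two given edges lie on a cycle with at least
$\frac1{12}f(\sz X)$ further edges. This is the induction hypothesis if $X$ is
3-connected, and is clear for cycles and bonds.

Root $T$ at the piece $X_0$ that contains $e$, and let $X_0,\dots,X_j$ be a path
of $T$. Put $e_0=e$, and let $e_i$ be the virtual edge shared by $X_{i-1}$ and
$X_i$. For $i<j$, take a cycle of $X_i$ through $e_i$ and $e_{i+1}$. In $X_j$,
take a cycle through $e_j$. Glue these cycles together, and expand their remaining
virtual edges into paths. The result is a cycle of $H$ through $e$ with at least
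\begin{equation}\label{eq:chain}
f(\sz{X_j})+\tfrac1{12}\sum_{i<j}f(\sz{X_i})
\end{equation}
further edges. With Observation~\ref{obs:tutte}.3, this proves the first
statement. It also proves the second one if some piece has size at least $u$.

Now let all pieces have size less than $u$. Call a piece of positive size
\emph{lowest} if no piece of positive size lies below it. The lowest pieces other
than the root give disjoint sides, so there are at most $k$ lowest pieces. Hence
the sizes along some path from the root add up to at least $\sz H/k=24u$. By
concavity $f(\sz{X_i})\geq\sz{X_i}f(u)/u$, so \eqref{eq:chain} is at least
$2f(u)$.

For the third statement, let $X_j$ be the piece that contains $e'$, and choose its
cycle through both $e_j$ and $e'$. A piece of positive size outside
$X_0,\dots,X_j$ would give a side with no end of $e$ or $e'$. So the sizes along
this path add up to $\sz H$, and subadditivity gives the bound.
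\end{proof}

Next we show that a side can be left through a prescribed pole, without using the
other pole, at the cost of a constant factor.

\begin{lemma}\label{lem:side}
Let $H$ be a 2-connected $d$-graph with fewer than $m$ edges, and let $S$ be a
proper side with poles $a,b$. Let $M$ be a set of at most $2d$ vertices of degree
at most $d-1$ that meets every side contained in $S$. Then $H[S\cup\{a\}]$ has a
path from $a$ to $M\cap S$ of length at least $\frac15f(|S|)$.
\end{lemma}

\begin{proof}
The graph $F=H[S\cup\{a\}]$ is connected and $S$ meets $M$, so we may assume
$|S|>d^{10}$. Root the block tree of $F$ at $a$. A leaf block without its topmost
vertex is a side of $H$, and hence meets $M$. So there are at most $2d$ leaf
blocks, and the chain of blocks from $a$ to one of them contains at least
$|S|/(2d)$ vertices of $S$. Let $w\in M$ be a vertex of this leaf block other than
its topmost vertex, and let $F'$ be the chain with a new edge $aw$.

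The graph $F'$ is 2-connected and $\sz{F'}\geq|S|/(3d)$. Since $S$ is proper and
$w\in M$, it is a $d$-graph with fewer than $m$ edges. Consider the following
vertices of $F'$: the vertex $a$, the vertices in $M$, the neighbors of $b$, and
the at most $2d$ vertices at which other blocks of $F$ are attached. These at most
$6d$ vertices guard $F'$, because a side of $F'$ avoiding them would be a side of
$H$ within $S$ that avoids $M$. By Lemma~\ref{lem:cyc}.2, applied to the edge
$aw$, there is a path from $a$ to $w$ of length at least
$f(|S|/(432d^2))\geq\frac15f(|S|)$.
\end{proof}

For a proper side $S$ with poles $a,b$ and a vertex $v\notin S$, let $H_S^v$ be
obtained by deleting $S$ and adding a new vertex $z$ with edges $za,zb,zv$. This
graph is 2-connected and has at most one edge more than $H$.

\subsection{A simple bound for two edges}

\begin{lemma}\label{lem:two}
Let $H$ be a 2-connected $d$-graph with at most $m-2$ edges, and let $e$ be an
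edge. Let $M$ be a set of vertices of degree at most $d-1$, with
$2\leq|M|\leq2d$, that meets every side containing no end of $e$. Then for every
$t\in M$ there is a path from $t$ to another vertex of $M$ that contains $e$ and
has length at least $\frac1{12}f(\sz H+1)$.
\end{lemma}

\begin{proof}
Call a side \emph{free} if it contains neither $t$ nor an end of $e$. Free sides
are proper. Replace free sides by edges until none is left, and call the result
$Q$. Each edge $g$ of $Q$ stands for a set $S_g$ of deleted vertices. This set is
empty or a free side of $H$ whose poles are the ends of $g$. The sets $S_g$ are
disjoint, so at most $2d$ of them are non-empty. Let $p=\sum_g|S_g|=\sz H-\sz Q$.

If $p=0$, choose $w\in M-\{t\}$. Every side of $H+tw$ contains $t$ or an end of
$e$. Lemma~\ref{lem:cyc}.3, applied to $e$ and $tw$, gives a path from $t$ to $w$
through $e$ of length at least $1+\frac1{12}f(\sz H)$, which suffices.

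If $p>0$, choose $g=ab$ with $|S_g|\geq p/(2d)\geq(p+1)/(4d)$. Subdivide $g$ by a
vertex $z$ and add the edge $zt$. The resulting graph $Q'$ is a $d$-graph with
fewer than $m$ edges. A side of $Q'$ avoiding $z$, $t$ and the ends of $e$ would
have at most two neighbors in $Q$, and hence be a free side of $Q$. So
Lemma~\ref{lem:cyc}.3 applies to $e$ and $zt$ in $Q'$. The cycle uses one of
$za,zb$, say $za$. Deleting $z$ leaves a path of $Q-g$ from $t$ to $a$ that
contains $e$ and has length at least $\frac1{12}f(\sz Q)$.

Expand its edges into paths of $H$, and continue from $a$ into $S_g$ by
Lemma~\ref{lem:side}. The continuation has length at least
$\frac15f(|S_g|)\geq\frac1{12}f(p+1)$. The claim follows by subadditivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}(b)]
Let the two edges be $e$ and $xy$, named such that $x$ is not an end of $e$. Apply
Lemma~\ref{lem:two} to the marked graph $H=G-x$ with $t=y$, and close the path
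through $x$. Apart from $e$ and $xy$, the cycle has as many edges as the path, and
$\sz H+1=\sz G$.
\end{proof}

\subsection{Improvement via pairing}

For (a) we cannot afford to lose any constant factor. We therefore use the
induction hypothesis at full strength on one part of the graph, and pair it with a
side that contributes additional length.

\begin{lemma}\label{lem:pair}
Let $H$ be a marked graph with at most $m-2$ edges, let $S$ be a proper side, and
let $v\notin S$ be a mark. If $H_S^v$ has an inseparable set $W$ with $|W|\geq4$,
then $H$ has a path from $v$ to a mark in $S$ of length at least
$f(|W|-2)+\frac15f(|S|)-1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cyc}.1 to the edge $zv$ of $H_S^v$, and delete $z$ from the
cycle. This leaves a path of $H-S$ from $v$ to a pole of $S$ of length at least
$f(|W|-2)-1$. Continue it into $S$ by Lemma~\ref{lem:side}.
\end{proof}

\begin{lemma}\label{lem:piece}
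Let $H$ be a marked graph with at most $m-2$ edges, let $X$ be a 3-connected piece
of $H$, and let $\sigma=\sz H-\sz X$. Then every mark $t$ is joined to another
mark by a path of length at least $f(\sz X)+\frac1{25}f(\sigma+1)-1$.
\end{lemma}

\begin{proof}
If $\sigma=0$, choose a mark $w\neq t$ and apply Lemma~\ref{lem:cyc}.1 to the new
edge of $H+tw$. Otherwise let $S$ be a largest side at $X$. There are at most $2d$
sides at $X$, so $|S|\geq(\sigma+1)/(4d)$ and
$\frac1{12}f(|S|)\geq\frac1{25}f(\sigma+1)$. For any $v\notin S$, the graph
$H_S^v$ contains a subdivision of $X$. We distinguish cases:
\begin{enumerate}
\item $t\notin S$. Apply Lemma~\ref{lem:pair} with $v=t$ and $W=V(X)$.
\item $t$ is the only mark in $S$. Apply Lemma~\ref{lem:pair} with $W=V(X)$ and
any other mark $v$. The path ends in $t$.
\item $S$ contains $t$ and another mark. Let $a,b$ be the poles of $S$, and let
$e=ab$ be a new edge. Apply Lemma~\ref{lem:two} to $H[S\cup\{a,b\}]+e$ and the
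marks in $S$. This gives a path from $t$ to another mark through $e$, of length at
least $\frac1{12}f(|S|)$. The graph $(H-S)+e$ contains a subdivision of $X$. So by
Lemma~\ref{lem:cyc}.1, we can substitute for $e$ a path of $H-S$ of length at
least $f(\sz X)$.\qedhere
\end{enumerate}
\end{proof}

Adding an edge can merge many small pieces into a large one. Then we pair one part
of the large piece with the rest.

\begin{lemma}\label{lem:merge}
Let $H$ be a marked graph with at most $m-2$ edges, let $t\neq w$ be marks, and
let $Y$ be a 3-connected piece of $H+tw$ with $q\geq100d$ vertices. Then $H$ has a
3-connected piece with at least $q/2$ vertices, or $t$ is joined to another mark
by a path of length at least $\frac65f(q/5)-1$.
\end{lemma}

\begin{proof}
Each edge of the Tutte decomposition of $H$ defines two sides. If both meet $Y$,
then one contains $t$ and the other contains $w$, since $V(Y)$ is inseparable in
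$H+tw$. Direct every edge of the decomposition towards a side that has at least as
many vertices of $Y$ as the other, and let $X$ be a sink.

Suppose that every side at $X$ has fewer than $q/4$ vertices of $Y$. Then each side
at $X$ that meets $Y$ contains $t$ or $w$, so there are at most two such sides.
Hence $X$ has more than $q/2$ vertices, and it is 3-connected by
Observation~\ref{obs:tutte}.4.

Otherwise some edge of the decomposition has two sides $R\ni t$ and $S\ni w$ with
at least $q/4$ vertices of $Y$ each. Let $a,b$ be their poles, and let
$W=(V(Y)\cap R)-\{t\}$. Any two vertices of $W$ are joined by three internally
disjoint paths of $H+tw$. A path that enters $S$ has two of $a,b,t$ as inner
vertices, so at most one of the three paths does this. In $H_S^t$, that path can
be rerouted through $z$. Thus $W$ is inseparable in $H_S^t$. Since $|W|-2$ and
$|S|$ are both at least $q/5$, Lemma~\ref{lem:pair} gives the path.
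\end{proof}

\subsection{Cycles through one edge}

We now prove Theorem~\ref{thm:ind}(a). Let $xy$ be the given edge and set
$\nu=\sz G$. We need a path from $x$ to $y$ in $G-xy$ of length at least $f(\nu)$,
so we may assume $\nu>d^{10}$. The graph $J=G-\{x,y\}$ is connected and has $\nu$
vertices. Bridges count as blocks of $J$.

A \emph{link} of a block $Q$ of $J$ is a vertex of $Q$ that has a neighbor in $G$
outside $Q$. It is an \emph{$x$-link} if it is adjacent to $x$ or is a cut vertex
of $J$. We define \emph{$y$-links} in the same way, so every link is of at least
one of the two kinds. Let $k(Q)$ be the number of links of $Q$.

\begin{observation}\label{obs:links}
Let $Q$ be a block of $J$.
\begin{enumerate}
\item For every cut vertex $c$ of $J$, each component of $J-c$ is adjacent to both
$x$ and $y$. Hence an $x$-link $w$ of $Q$ is joined to $x$ by a path whose inner
vertices, if any, lie in a component of $J-w$ that avoids $Q$. The same holds for
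$y$.
\item For every vertex $t$ of $Q$, there are an $x$-link and a $y$-link of $Q$
different from $t$.
\item If $Q$ has at least three vertices, then $3\leq k(Q)\leq2d$, and $Q$ is a
marked graph whose marks are its links.
\end{enumerate}
\end{observation}

The upper bound on $k(Q)$ holds because the paths in the first statement end in
distinct edges at $x$ and $y$. Everything else follows because no vertex set of
$J$ that misses a vertex of $J$ has fewer than three neighbors in $G$, unless it
is empty.

\begin{lemma}\label{lem:large}
If some block $Q$ of $J$ has at least $\nu/10$ vertices, then the required path
exists.
\end{lemma}

\begin{proof}
Choose an $x$-link $w$ and a $y$-link $w'\neq w$ of $Q$. Let $W$ consist of the
vertices of $Q$ that lie in no side of $Q$ avoiding $w$ and all $y$-links. Let
$W'$ consist of those that lie in no side of $Q$ avoiding $w'$ and all $x$-links.

We claim that $W\cup W'=V(Q)$. Otherwise some side $S$ of the first kind meets some
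side $S'$ of the second kind. The set $S\cap S'$ contains no link, so it has at
least three neighbors in $Q$. The set $S\cup S'$ misses $w$ and $w'$, so it has at
least two. This contradicts submodularity. By symmetry we may therefore assume
$|W|\geq\nu/20$.

Consider the marked graph $H=G-x$. If $w$ is adjacent to $x$, set $w_1=w$.
Otherwise $w$ is a $y$-link as well, and we let $w_1\neq y$ be any neighbor of $x$.
We claim that $W$ is inseparable in $H+yw_1$. Suppose that a set $Z$ of at most two
vertices separates two vertices of $W$. As $Q$ is 2-connected, $Z$ consists of two
vertices of $Q$. The components of $Q-Z$ containing the two separated vertices are
sides of $Q$, so each contains $w$ or a $y$-link. Hence both are joined to $y$ in
$(H+yw_1)-Z$, a contradiction.

So $H+yw_1$ has a 3-connected piece with at least $\nu/20$ vertices, and we apply
Lemma~\ref{lem:merge} with $t=y$. If it gives a path, we add the edge from its end
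to $x$ and obtain length at least $\frac65f(\nu/100)\geq f(\nu)$.

Otherwise $H$ has a 3-connected piece $X$ with $\sz X\geq\nu/50$. Let
$\sigma=\sz H-\sz X$, so that $\nu=\sz X+\sigma+1$ and $\sigma+1\leq50\sz X$. Take
the path of Lemma~\ref{lem:piece} for $t=y$, and add the edge to $x$. By
Observation~\ref{obs:f}.3, its length is at least
\[ f(\sz X)+\tfrac1{25}f(\sigma+1)\;\geq\;f(\sz X)+50r\,f(\sigma+1)\;\geq\;f(\nu).
\qedhere \]
\end{proof}

The extremal examples belong to the remaining case, which is the only place where
the exact value $d-1$ matters.

\begin{lemma}\label{lem:small}
If every block of $J$ has fewer than $\nu/10$ vertices, then the required path
exists.
\end{lemma}

Lemmas~\ref{lem:large} and~\ref{lem:small} together give Theorem~\ref{thm:ind}(a)
and complete the induction. The proof of Lemma~\ref{lem:small} takes up the next
section.

\section{Proof of Lemma~\ref{lem:small}}

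The plan is to pair two blocks of $J$ and to pass through both on the way from $x$
to $y$. We first count the blocks, then determine what a single block contributes,
and finally choose the pair.

\paragraph{Counting blocks: } Let $\mathcal T$ be the tree whose nodes are the
blocks of $J$ and their links, where each block is adjacent to its links. A block
$Q$ has degree $k(Q)\geq2$ in $\mathcal T$. The leaves are the links that are not
cut vertices. Each of them is adjacent to $x$ or $y$, so there are at most
$2(d-1)$ leaves. Hence $\mathcal T$ has at most $2d$ nodes of degree at least 3,
and
\begin{equation}\label{eq:deg}
\sum_Q\bigl(k(Q)-2\bigr)\leq2d .
\end{equation}

Call a block \emph{non-trivial} if it has at least three vertices. By
Observation~\ref{obs:links}.3 there are at most $2d$ such blocks. A vertex of $J$
in no non-trivial block is adjacent to $x$ or $y$, or has degree at least 3 in
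$\mathcal T$. There are at most $4d$ such vertices. So the sizes of the non-trivial
blocks add up to at least
\[ \nu'=\nu-8d. \]
Since $f(\nu)\leq f(\nu')+1$, a path of length $f(\nu')+1$ suffices.

\paragraph{Heavy and light blocks: } Set $\tau=\nu/(10^5d)$, so that
$f(\nu)\leq2.003f(\tau)$. We call a non-trivial block $Q$ \emph{heavy} in two
situations, and define a number $a(Q)\geq\tau$ for it:
\begin{itemize}
\item $Q$ has a 3-connected piece of size at least $\tau$. Then $a(Q)$ is the
largest size of such a piece.
\item $Q$ has no such piece, but $\sz Q\geq240\,k(Q)\,\tau$. Then $a(Q)=\tau$.
\end{itemize}
The other non-trivial blocks are \emph{light}. As $k(Q)\geq3$, a light block
satisfies
\begin{equation}\label{eq:light}
\sz Q\leq720\,\bigl(k(Q)-2\bigr)\,\tau .
\end{equation}
By \eqref{eq:deg}, the light blocks have total size at most $0.015\nu$. Since every
block has fewer than $\nu/10$ vertices, there are at least two heavy blocks.

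\begin{observation}\label{obs:heavy}
Let $Q$ be a non-trivial block and let $s\neq t$ be links of $Q$.
\begin{enumerate}
\item $Q$ has a path from $s$ to $t$ of length at least $f(\sz Q/(24k(Q)))$.
\item If $Q$ is heavy, it has a path from $s$ to $t$ of length at least $f(a(Q))$.
\item If $Q$ is heavy, it has a path from $t$ to some other link of length at least
$f(a(Q))+\frac1{25}f(\sz Q-a(Q))-1$.
\end{enumerate}
\end{observation}

\begin{proof}
The first two statements follow from Lemma~\ref{lem:cyc}, applied to the new edge
of $Q+st$. For a heavy block of the first kind, the third statement follows from
Lemma~\ref{lem:piece}.

For a heavy block of the second kind, apply Lemma~\ref{lem:cyc}.2 to $Q+st$, where
$u\geq10\tau$. We obtain a path from $t$ to $s$ of length at least $2f(\tau)$,
unless $Q+st$ has a piece of size at least $10\tau$. Such a piece is 3-connected by
Observation~\ref{obs:tutte}.4. Since $Q$ has no 3-connected piece of size at least
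$\tau$, Lemma~\ref{lem:merge} then gives a path from $t$ to another link of length
at least $\frac65f(\tau)-1$. Both bounds suffice, because
$\frac1{25}f(\sz Q)\leq\frac1{25}f(\nu)\leq\frac15f(\tau)$.
\end{proof}

\paragraph{Routes: } A \emph{route} is a path $Q_1,t_1,Q_2,\dots,t_{p-1},Q_p$ of
$\mathcal T$ between two different blocks. Let $t_0\neq t_1$ be any link of $Q_1$,
say an $x$-link. By Observation~\ref{obs:links}.2, we can choose a $y$-link
$t_p\neq t_{p-1}$ of $Q_p$. Take any path from $t_{i-1}$ to $t_i$ in each $Q_i$.
By Observation~\ref{obs:links}.1, the union of these paths extends to a path from
$x$ to $y$ with at least two more edges. If $t_0$ is a $y$-link, exchange the roles
of $x$ and $y$.

If some route contains three heavy blocks, Observation~\ref{obs:heavy}.2 gives a
path of length at least $3f(\tau)\geq f(\nu)$. So assume that there is no such
route. Let $a_1\geq\dots\geq a_h$ be the numbers $a(Q)$ of the heavy blocks.

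\paragraph{The surplus: } Call a light block \emph{useful} if it lies on a route
with two heavy blocks, and \emph{useless} otherwise. Define the \emph{surplus}
\[ \lambda=\sum_{Q\text{ useful}}\sz Q\;+\sum_{Q\text{ heavy}}\bigl(\sz Q-a(Q)\bigr).\]
We claim that if $\lambda>0$, then there is a path from $x$ to $y$ of length at
least
\begin{equation}\label{eq:gain}
2f(a_h)+\tfrac1{60}f(\lambda)+1 .
\end{equation}
Indeed, some block $Q$ contributes at least $\lambda/(2d)$ to the surplus. If $Q$
is useful, take a route that contains $Q$ and two heavy blocks. By
Observation~\ref{obs:heavy}.1, the block $Q$ contributes length at least
$f(\lambda/(96d^2))\geq\frac1{60}f(\lambda)$. If $Q$ is heavy, take a route from
$Q_1=Q$ to another heavy block. Use Observation~\ref{obs:heavy}.3 in $Q$ with
$t=t_1$, and let $t_0$ be the other end of that path. The claim follows because
$\frac1{25}f(\lambda/(2d))\geq\frac1{60}f(\lambda)$.

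\paragraph{Useless blocks: } Let $\mathcal S$ be the smallest subtree of
$\mathcal T$ that contains all heavy blocks. No route contains three of them, so
the heavy blocks are exactly the leaves of $\mathcal S$. For a heavy block $Q$ with
neighbor $t$ in $\mathcal S$, consider the component of $J-t$ that contains $Q-t$.
These $h$ components are disjoint, and each has an edge to $x$ and an edge to $y$.
In particular $h\leq d-1$.

A light block is useful if it lies in $\mathcal S$, or in a subtree that hangs off
$\mathcal S$ at a heavy block. So the useless blocks lie in the subtrees that hang
off the other nodes of $\mathcal S$. The leaves of $\mathcal T$ in these subtrees
are adjacent to $x$ or $y$ and avoid the $h$ components above. Hence there are at
most $2(d-1-h)$ of them, and this number also bounds the sum of $k(Q)-2$ over the
useless blocks. By \eqref{eq:light}, the useless blocks have total size at most
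$0.015\,(d-1-h)\,\nu/d$. Altogether,
\begin{equation}\label{eq:total}
\nu'\leq a_1+\dots+a_h+\lambda+0.015\,(d-1-h)\,\nu/d .
\end{equation}

\paragraph{Choosing the pair: } We distinguish cases by the size of the surplus.

\begin{enumerate}
\item $\lambda\geq\tau$. By \eqref{eq:gain}, there is a path of length at least
$(2+\frac1{60})f(\tau)\geq f(\nu)$.

\item $\lambda<\tau$. By \eqref{eq:total} we have $a_1+\dots+a_h\geq0.9\nu$. Since
$a_1\leq\nu/10$, it follows that $a_2\geq0.8\nu/d$. So the last term of
\eqref{eq:total} is at most $(d-1-h)a_2$, and
\begin{equation}\label{eq:final}
\nu'\leq a_1+(d-2)a_2-(a_2-a_h)+\lambda .
\end{equation}
There are two sub-cases:
\begin{enumerate}
\item $a_1-a_h\geq\lambda$. Then \eqref{eq:final} gives $\nu'\leq2a_1+(d-3)a_2$.
Let $\theta=\sqrt{a_1/a_2}$, so that $1\leq\theta\leq\sqrt{d/8}$. We have
\[ (d-1)\theta-2\theta^2-(d-3)=(\theta-1)(d-3-2\theta)\geq0, \]
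and therefore $\nu'\leq(d-1)\sqrt{a_1a_2}$. It follows that
\[ f(\nu')\leq2f(\sqrt{a_1a_2})=2\sqrt{f(a_1)f(a_2)}\leq f(a_1)+f(a_2). \]
Pair the heavy blocks that belong to $a_1$ and $a_2$. By
Observation~\ref{obs:heavy}.2, the route between them gives a path of length at
least $f(\nu')+2$.

\item $a_1-a_h<\lambda$. Then $\lambda>0$, and \eqref{eq:final} gives
$\nu'\leq(d-1)a_1+\lambda\leq(d-1)(a_h+2\lambda)$. Since $\lambda<\tau\leq a_h$,
Observation~\ref{obs:f}.3 yields
\[ f(\nu')\leq2f(a_h+2\lambda)\leq2f(a_h)+4r\,f(2\lambda)
\leq2f(a_h)+\tfrac1{60}f(\lambda). \]
By \eqref{eq:gain}, there is a path of length at least $f(\nu')+1$.
\end{enumerate}
\end{enumerate}

In every case we have found the required path. Lemma~\ref{lem:small} is proved, and
with it Theorems~\ref{thm:ind} and~\ref{thm:main}.

\section{Conclusion}

We have shown that, for all sufficiently large $d$, the smallest circumference of a
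3-connected graph with $n$ vertices and maximum degree at most $d$ has exponent
exactly $\log_{d-1}2$. The argument works for large $d$ because losing a constant
fraction of the vertices changes the bound by a factor close to 1, while a paired
side adds a constant fraction of its own bound. We close with three questions:
\begin{itemize}
\item Does the conjecture hold for every $d\geq4$? For $d=4$ the exponent would be
$\log_32$, and the estimates used here are far too wasteful.
\item How far can the threshold on $d$ be lowered? The main losses are the factors
in Lemmas~\ref{lem:side} and~\ref{lem:two}.
\item How quickly can a cycle as in Theorem~\ref{thm:main} be found? The weaker
bound of \cite{CGYZ} comes with an algorithm that runs in cubic time.
\end{itemize}

\end{document}
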